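\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Hessian quotient equations]
{A short proof of solvability for a class of Hessian quotient equations on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Tu and Xiang that an admissible subsolution yields a unique smooth solution of the Dirichlet problem for a class of Hessian quotient equations. The second order estimates rest on one inequality: the smallest eigenvalue of the linearized operator times its trace is bounded below. The original proof tacitly assumes that the right-hand side is bounded as a function of the gradient. We allow quadratic growth, and we show that with faster growth the statement is false in general.
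\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(\ol M,g)$ is a compact connected Riemannian manifold of dimension $n\geq3$, with interior $M$ and smooth nonempty boundary $\partial M$. Fix $\tau\geq1$ and write $U=\tau(\Delta u)g-\nabla^2u$. We are concerned with the problem
\begin{equation}\label{Eq}
\left\{
\begin{aligned}
&\Big(\frac{\sigma_k}{\sigma_l}\Big)^{\frac1{k-l}}(\lambda[U])=\psi(x,u,\nabla u)&&\text{in }M,\\
&u=\varphi&&\text{on }\partial M.
\end{aligned}
\right.
\end{equation}
Here $\sigma_j$ is the $j$-th elementary symmetric function, $\sigma_0=1$, and $\lambda[U]$ is the vector of eigenvalues of $U$. The function $\psi(x,z,p)$ is defined for $x\in\ol M$, $z\in\mathbb R$ and $p\in T_x\ol M$.

For $\tau=1$, $k=n$ and $l=0$, this is the real counterpart of the Monge-Amp\`ere equation for $(n-1)$-plurisubharmonic functions, which arises in connection with the Gauduchon conjecture \cite{TW,STW}. Real equations of this type with a general gradient term were taken up by Chu-Jiao \cite{CJ}, and problem \eqref{Eq} by Chen-Tu-Xiang \cite{CTX}. Solutions are sought in the following class.

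\begin{definition}
Let $\Gamma_k=\{\lambda\in\mathbb R^n:\sigma_1(\lambda)>0,\dots,\sigma_k(\lambda)>0\}$. We call $u\in C^2(M)$ \emph{admissible} if $\lambda[U]\in\Gamma_k$ everywhere in $M$. A \emph{subsolution} is a function that satisfies \eqref{Eq} with $\geq$ in place of $=$ in the first line.
\end{definition}

Our aim is a short proof of the main theorem of \cite{CTX}, in the following form.

\begin{theorem}\label{main}
Let $0\leq l\leq k-2$ and $k\leq n$. Let $\varphi$ and $\psi$ be smooth, with $\psi>0$, $\psi_z\geq0$ and, for some constant $K$,
\begin{equation}\label{growth}
\psi(x,z,p)\leq K(1+|p|^2)\qquad\text{whenever } z\leq\max_{\partial M}\varphi.
\end{equation}
If \eqref{Eq} has an admissible subsolution $\ul u\in C^2(\ol M)$, then it has exactly one admissible solution $u\in C^\infty(\ol M)$.
\end{theorem}

No growth condition is written in \cite[Theorem 1.2]{CTX}. However, the gradient bound in \cite[Lemma 3.2]{CTX} depends on $\|\psi\|_{C^1}$, so that proof requires this norm to be finite with $p$ unrestricted. Condition \eqref{growth} is weaker and involves no derivatives of $\psi$. It cannot be dropped, and for $n\geq4$ its exponent cannot be raised.

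\begin{proposition}\label{example}
Let $M$ be the unit ball of $\mathbb R^n$. Let $m>2$ be arbitrary if $n\geq4$, and sufficiently large if $n=3$. For all $k,l,\tau$ as above there are smooth $\varphi,\psi$, with $\psi,\psi_z>0$ and $\psi\leq Ce^z(1+|p|^m)$, such that \eqref{Eq} has a smooth admissible subsolution but no admissible solution in $C^2(M)\cap C^0(\ol M)$.
\end{proposition}

The main step towards Theorem \ref{main} is the second order estimate, which needs no growth condition.

\begin{theorem}\label{main-1}
Let $0\leq l\leq k-2$, $k\leq n$, $\varphi\in C^4$ and $\psi\in C^2$, with $\psi>0$ and $\psi_z\geq0$. Let $u\in C^4(M)\cap C^2(\ol M)$ be an admissible solution and $\ul u\in C^2(\ol M)$ an admissible subsolution of \eqref{Eq}. Then
$$\sup_{\ol M}|\nabla^2u|\leq C.$$
The constant depends only on $(\ol M,g)$, $k$, $l$, $\tau$, $\|u\|_{C^1}$, $\|\ul u\|_{C^2}$, $\|\varphi\|_{C^4}$, and on $\inf\psi$ and $\|\psi\|_{C^2}$ taken over $\{|z|+|p|\leq\|u\|_{C^1}+\|\ul u\|_{C^1}\}$.
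\end{theorem}

For concave functions of the eigenvalues of $\nabla^2u$, such estimates go back to Caffarelli-Nirenberg-Spruck \cite{CNS} and Trudinger \cite{Tr}. On manifolds they were developed by Guan \cite{G99,G14,G23}, Urbas \cite{Ur} and Guan-Jiao \cite{GJ}; a gradient term is handled in \cite{G99,GJ} under a convexity assumption. Without this assumption, \cite{CTX} follows \cite{CJ} and distinguishes cases according to the sizes of the eigenvalues. So does the shorter proof of Jiao-Liu \cite{JL} for $l=0$, $\tau=1$, which takes its gradient estimate and barriers from earlier work. For $k<n$ the operator is uniformly elliptic, by a lemma of Chen-Dong-Han \cite{CDH}. Wang \cite{Wa} uses this to simplify the estimates, but the lemma fails for $k=n$, $\tau=1$. Li-Liu \cite{LL} have extended the method of \cite{CTX} to sum Hessian quotients.

These later papers impose growth conditions on $p\cdot\nabla_x\psi$ and $p\cdot\nabla_p\psi$. The bound on $p\cdot\nabla_p\psi$ in \cite{JL} implies \eqref{growth}, by integration along rays. In \cite{Wa,LL}, following the journal version of \cite{CTX}, the two bounds are merged into one inequality; we do not consider cancellation between its two terms.

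Our proof uses two observations which, as far as we know, are new in this form.

First, if $q_1$ and $\cF$ are the smallest eigenvalue and the trace of the linearized operator, then
$$q_1\cF\geq c_0>0.$$
This follows by testing concavity against a single matrix (Lemma \ref{key}). It reduces the four steps of \cite[Theorem 4.1]{CTX} to one computation, and the cases and subcases of \cite[Lemma 4.2]{CTX} to three lines. Guan's results on subsolutions, which are quoted there, are not needed.

Second, the product of the linearized operator with $\nabla^2u$ is a symmetric matrix of trace $\psi$, so it is controlled by its first $n-1$ columns. In the boundary estimate this replaces \cite[Proposition 2.19 and Corollary 2.21]{G14}.

The remaining devices are known. The interior test function is that of \cite{CTX,JL}, and the splitting of indices is an idea of Urbas \cite{Ur}, as used in \cite{G14,G23}. The boundary barrier, and the use of concavity with a large rank one matrix, come from Guan \cite{G99,G14}. The argument at a boundary minimum point is Trudinger's \cite{Tr}, and it also appears in \cite{CTX,JL}. The gradient estimate uses the two-point method of Ishii-Lions \cite{IL}. Beyond textbook geometry and linear elliptic theory, we quote only Proposition \ref{standard} and the Evans-Krylov theorem.

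Section 2 contains the algebra, and Section 3 the $C^1$ estimates. Theorems \ref{main-1} and \ref{main} are proved in Section 4. Section 5 proves Proposition \ref{example} and is not used elsewhere.

\section{Preliminaries}

We work in orthonormal frames and sum over repeated indices. The letters $c,C$ denote positive constants that depend only on the data of the statement being proved, as do the constants in $O(\cdot)$. Put $f=(\sigma_k/\sigma_l)^{1/(k-l)}$. The following facts are classical; see \cite{CNS,Sp}, and \cite{An,Ge} for \eqref{AG}.

\begin{proposition}\label{standard}
(1) $\Gamma_k$ is an open convex cone containing the positive orthant. On $\Gamma_k$ the function $f$ is concave, $f_i=\partial f/\partial\lambda_i>0$, and $f\leq C\sigma_j^{1/j}$ for $1\leq j\leq k$.

(2) Let $\tilde f$ be smooth, symmetric and concave on a symmetric open convex set. Then $Q(A)=\tilde f(\lambda[A])$ is smooth and concave on the corresponding set of symmetric matrices, which is convex. At $A=\diag(\lambda_1,\dots,\lambda_n)$ with $\lambda_1\geq\dots\geq\lambda_n$, the matrix $Q^{ij}=\partial Q/\partial A_{ij}$ is diagonal, its entries $q_i=\tilde f_i$ satisfy $q_1\leq\dots\leq q_n$, and the second derivatives satisfy
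\begin{equation}\label{AG}
-Q^{ij,rs}B_{ij}B_{rs}\geq2\sum_{i:\,\lambda_i<\lambda_1}\frac{q_i-q_1}{\lambda_1-\lambda_i}B_{1i}^2
\end{equation}
for every symmetric matrix $B$.
\end{proposition}

We apply (2) to
$$Q(A)=f(\lambda[T(A)]),\qquad T(A)=\tau(\tr A)I-A,$$
on the cone $\cC=\{A:\lambda[T(A)]\in\Gamma_k\}$. The equation becomes $Q(\nabla^2u)=\psi$. The cone $\cC$ is open, convex and invariant under orthogonal conjugation, and its elements have positive trace. The eigenvalues and the trace of $(Q^{ij})$ are
\begin{equation}\label{qi}
q_i=\tau\sum_jf_j-f_i>0,\qquad \cF=\sum_iq_i=(n\tau-1)\sum_jf_j.
\end{equation}

\begin{lemma}\label{key}
Let $0\leq l\leq k-2$. There is $c_0=c_0(n,k,l,\tau)>0$ such that, at every $A\in\cC$,

(1) $Q^{ij}A_{ij}=Q(A)$, and $Q^{ij}B_{ij}\geq Q(B)>0$ for all $B\in\cC$;

(2) $q_1+q_2\geq\cF/(n\tau-1)$;

(3) $q_1\cF\geq c_0$, and in particular $\cF\geq\sqrt{c_0}$.
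\end{lemma}

\begin{proof}
Since $Q$ is homogeneous of degree one, $Q^{ij}A_{ij}=Q(A)$. By concavity, $Q(B)\leq Q(A)+Q^{ij}(B_{ij}-A_{ij})=Q^{ij}B_{ij}$. This proves (1), and (2) is immediate from \eqref{qi}.

For (3), take $A$ diagonal as above, and put $N=\cF/q_1\geq1$ and $B=I+Ne_1\otimes e_1$. The eigenvalues of $T(B)$ lie in $[1,CN]$, and $n-1$ of them are at least $N$. They therefore satisfy $\sigma_k\geq N^{k-1}$ and $\sigma_l\leq CN^l$. By (1) and $k-l\geq2$,
$$2\cF=Q^{ij}B_{ij}\geq Q(B)\geq cN^{1-\frac1{k-l}}\geq c\sqrt{\cF/q_1}.$$
Squaring gives (3).
\end{proof}

By the last inequality in Proposition \ref{standard}(1), every set of the form
\begin{equation}\label{compact}
\{A\in\cC:\ |A|\leq C,\ Q(A)\geq c\}
\end{equation}
is compact. Hence admissible solutions and subsolutions in $C^2(\ol M)$ are admissible up to the boundary. Moreover, there is $\theta>0$, controlled by $\|\ul u\|_{C^2}$ and $\inf\psi(x,\ul u,\nabla\ul u)$, such that
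\begin{equation}\label{theta}
\nabla^2\ul u-\theta g\in\cC\quad\text{on }\ol M.
\end{equation}

\section{$C^1$ Estimates}

Let $u\in C^2(\ol M)$ be an admissible solution of \eqref{Eq}, and let $h$ be the harmonic extension of $\varphi$.

\begin{lemma}\label{C0}
If $\psi_z\geq0$, then $\ul u\leq u\leq h\leq\max\varphi$ for every admissible subsolution $\ul u\in C^2(\ol M)$.
\end{lemma}

\begin{proof}
The upper bounds hold because $\Delta u>0$. Since $\cC$ is convex, we may linearize along the segment from $u$ to $\ul u$. Then $\ul u-u$ is a subsolution of a linear elliptic equation with continuous coefficients and nonpositive zero order coefficient. It vanishes on $\partial M$, so $\ul u-u\leq0$ by the strong maximum principle.
\end{proof}

\begin{theorem}\label{C1}
Under the hypotheses of Theorem \ref{main}, $\|u\|_{C^1}\leq C$, where $C$ depends only on $(\ol M,g)$, $k$, $l$, $\tau$, $K$, $\|\ul u\|_{C^1}$ and $\|h\|_{C^1}$.
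\end{theorem}

\begin{proof}
Lemma \ref{C0} bounds $|u|$. Regard $\ol M$ as a domain in a closed Riemannian manifold, and measure distances there. Let $K_0\geq1$ be a Lipschitz constant for $\ul u$ and $h$. For $\Lambda>0$ put
$$\omega(r)=\Lambda^{-1}\log(1+\Lambda\kappa r),\qquad\kappa=K_0e^{\Lambda\osc u},$$
so that $\omega'=\kappa e^{-\Lambda\omega}$ and $\omega''=-\Lambda\omega'^2$. It suffices to show that, for a large $\Lambda$,
$$u(x)-u(y)-\omega(\dist(x,y))\leq0\quad\text{on }\ol M\times\ol M,$$
since then $|\nabla u|\leq\kappa$.

Suppose that this function has a positive maximum at $(x,y)$, and let $r=\dist(x,y)>0$. Then $\omega(r)<\osc u$, so $\omega'(r)\geq K_0$ and $u(x)-u(y)>\omega(r)\geq K_0r$. As $\ul u\leq u\leq h$ with equality on $\partial M$, neither point lies on $\partial M$. Maximality in $y$ gives $|\nabla u(y)|\leq\omega'$. Here and below the derivatives of $\omega$ are taken at $r$.

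Take a parallel frame along a minimizing geodesic $\gamma:[0,r]\to$ (the closed manifold) from $y$ to $x$, with $e_n=\dot\gamma$. Write $X=\nabla^2u(x)$, $Y=\nabla^2u(y)$ and $N=\Lambda\omega'^2$. We may assume that $(X_{\alpha\beta})_{\alpha,\beta<n}$ is diagonal. For $\xi\in\mathbb R^n$ and $\mu\in\mathbb R$, let $\ell(t)$ be the length of the curve
$$\gamma_t(s)=\exp_{\gamma(s)}\big(t\xi+t\mu\tfrac sre_n\big).$$
The variation formulas for arc length give $\ell'(0)=\mu$ and $\ell''(0)\leq C|\xi|^2$, because the normal part of the variation field is parallel. The function $u(\gamma_t(r))-u(\gamma_t(0))-\omega(\ell(t))$ has a maximum at $t=0$, so
$$X(\xi+\mu e_n,\xi+\mu e_n)+N\mu^2\leq Y(\xi,\xi)+C\omega'|\xi|^2.$$
Taking first $\xi=0$, and then $\mu=-\xi_n$ with $\xi$ arbitrary, we find
\begin{equation}\label{XY}
X_{nn}\leq-N,\qquad Y+C\omega'I\geq\diag(X_{11},\dots,X_{n-1,n-1},N).
\end{equation}

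Since $\tr X>0$, we may assume $X_{11}>0$. The diagonal part $D$ of $X$ is the mean of $X$ and its conjugate by the reflection $e_n\mapsto-e_n$, so $D\in\cC$. As $X_{11}-X_{nn}\geq N$, the matrix $D'=D+N(e_n\otimes e_n-e_1\otimes e_1)$ lies on the segment from $D$ to the matrix with $X_{11}$ and $X_{nn}$ exchanged. Thus $D'\in\cC$. By \eqref{XY},
$$Y+C\omega'I\geq D'+N(e_1\otimes e_1+e_n\otimes e_n).$$
Contract this with $Q^{ij}(Y)$ and use Lemma \ref{key}. At $y$ we obtain
$$\psi+C\omega'\cF\geq N(q_1+q_2)\geq\frac{\Lambda\omega'^2\cF}{n\tau-1}.$$
But $\omega'\geq1$, $\psi\leq2K\omega'^2$ and $\cF\geq\sqrt{c_0}$. Hence $\Lambda\leq C$ with $C$ independent of $\Lambda$, and any larger $\Lambda$ will do.
\end{proof}

\section{Global Estimates for second derivatives}

We now assume the hypotheses of Theorem \ref{main-1}. Write $u_{ijs}=\nabla_su_{ij}$, and so on, evaluate $Q^{ij}$ at $\nabla^2u$, and set
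$$L=Q^{ij}\nabla_{ij}-\psi_{p_i}\nabla_i.$$
The Ricci identities give
\begin{equation}\label{Ricci}
u_{ijs}-u_{isj}=O(1),\qquad u_{ijrs}-u_{rsij}=O(1+|\nabla^2u|).
\end{equation}
Since $\cF\geq\sqrt{c_0}$, bounded terms are $O(\cF)$. Differentiating the equation once, we therefore get
\begin{equation}\label{once}
Q^{ij}u_{sij}-\psi_{p_i}u_{si}=O(\cF),\qquad1\leq s\leq n.
\end{equation}
By \eqref{theta} and Lemma \ref{key}(1), $Q^{ij}\ul u_{ij}\geq\theta\cF$ and $Q^{ij}u_{ij}=\psi$. Hence
\begin{equation}\label{sub}
L(\ul u-u)\geq\theta\cF-C.
\end{equation}

\begin{theorem}\label{C2-0}
We have $\sup_M|\nabla^2u|\leq C(1+\sup_{\partial M}|\nabla^2u|)$.
\end{theorem}

\begin{proof}
Let $\lambda_1\geq\dots\geq\lambda_n$ be the eigenvalues of $\nabla^2u$. Since $\Delta u>0$, we have $|\nabla^2u|\leq C\lambda_1$. Put
$$\eta=\frac a2|\nabla u|^2+b(\ul u-u),\qquad0<a\leq1\leq b.$$
It suffices to choose $a,b$ so that $\lambda_1e^\eta$ cannot have an interior maximum at which $\lambda_1\geq b/a$. Suppose that $x_0$ is such a point. The constants below do not depend on $a$ or $b$.

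Diagonalize $\nabla^2u(x_0)$, and extend the frame by parallel transport along geodesics from $x_0$. Then $\log u_{11}+\eta$ has a local maximum at $x_0$, where consequently
\begin{equation}\label{max}
u_{11i}=-\lambda_1\eta_i,\qquad L\eta\leq\sum_iq_i\eta_i^2-\frac{Lu_{11}}{\lambda_1}.
\end{equation}
Differentiating the equation twice in the direction $e_1$ and using \eqref{Ricci}, we get
$$Lu_{11}\geq-Q^{ij,rs}u_{ij1}u_{rs1}-C\lambda_1\cF-C\lambda_1^2.$$
Let $J=\{i:|\lambda_i|\leq\lambda_1/2\}$. By \eqref{AG} and \eqref{Ricci},
$$-Q^{ij,rs}u_{ij1}u_{rs1}\geq\frac4{3\lambda_1}\sum_{i\in J}(q_i-q_1)u_{1i1}^2
\geq\frac1{\lambda_1}\sum_{i\in J}(q_i-q_1)(u_{11i}^2-C).$$
Inserting these two inequalities in \eqref{max} gives
\begin{equation}\label{upper}
L\eta\leq\sum_{i\notin J}q_i\eta_i^2+\sum_{i\in J}q_1\eta_i^2+C\cF+C\lambda_1.
\end{equation}

Set $E=\sum_iq_i\lambda_i^2$. The coefficient of each $\eta_i^2$ in \eqref{upper} is at most $4E/\lambda_1^2$, and $|\nabla\eta|^2\leq C(a^2\lambda_1^2+b^2)$. On the other hand, \eqref{once} and \eqref{sub} give
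$$L\eta\geq aE+(b\theta-C)\cF-Cb.$$
Thus, for some $C_1\geq1$,
$$\Big(a-C_1a^2-\frac{C_1b^2}{\lambda_1^2}\Big)E+(b\theta-C_1)\cF\leq C_1(\lambda_1+b).$$
Take $a=1/(4C_1)$ and $b\geq2C_1/\theta$. Since $\lambda_1\geq b/a$ and $E\geq q_1\lambda_1^2$, Lemma \ref{key}(3) yields
$$2C_1\lambda_1\geq\frac a2q_1\lambda_1^2+\frac{b\theta}2\cF\geq\sqrt{c_0ab\theta}\,\lambda_1.$$
This is a contradiction once $b>4C_1^2/(c_0a\theta)$.
\end{proof}

We turn to the boundary. Let $d$ be the distance to $\partial M$, and extend functions on $\partial M$ to a collar so that they are constant along normal geodesics. Given $x_0\in\partial M$, take normal coordinates $x'$ on $\partial M$ centered at $x_0$, and put
$$\rho^2=|x'|^2+d^2,\qquad M_\delta=\{x\in M:\rho<\delta\}.$$
We use a smooth orthonormal frame with $e_n=\nabla d$, and Greek indices run from $1$ to $n-1$. By compactness, these objects are smooth on $\ol{M_{\delta_0}}$ for a fixed $\delta_0>0$, with bounds independent of $x_0$. The next lemma serves for both the mixed and the double normal derivatives.

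\begin{lemma}\label{barrier}
Let $w=\langle Z,\nabla u\rangle+\phi$, where the vector field $Z$ and the function $\phi$ are of class $C^2$ on $\ol{M_{\delta_0}}$. If $w\geq w(x_0)$ on $\partial M\cap\ol{M_{\delta_0}}$, then $\nabla_nw(x_0)\geq-C$, where $C$ depends also on $\|Z\|_{C^2}$ and $\|\phi\|_{C^2}$.
\end{lemma}

\begin{proof}
Let $v=u-\ul u+N(\delta d-d^2/2)$, which is nonnegative in $M_\delta$. By \eqref{sub} and $|Ld|\leq C\cF$,
$$Lv\leq C-\theta\cF+CN\delta\cF-Nq_1.$$
Lemma \ref{key}(3) gives $\frac\theta4\cF+Nq_1\geq\sqrt{c_0\theta N}$. Fixing $N$ large and then $\delta\leq\delta_0$ small, we obtain
\begin{equation}\label{Lv}
Lv\leq-\frac\theta2\cF\quad\text{in }M_\delta.
\end{equation}

Next put
$$\zeta^\alpha=e_\alpha(u-\varphi),\qquad P=\sum_\alpha Q^{ij}\zeta^\alpha_i\zeta^\alpha_j,\qquad S_{is}=Q^{ij}u_{js}.$$
Each $\zeta^\alpha$ is bounded, vanishes on $\partial M$, and has the same form as $w$. The product rule and \eqref{once} give
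$$|Lw|+\sum_\alpha|L\zeta^\alpha|\leq C(\cF+|S|).$$
Since $u_{j\alpha}=\zeta^\alpha_j+O(1)$, the Cauchy-Schwarz inequality gives $|S_{i\alpha}|\leq\sqrt{\cF P}+C\cF$. The matrix $S$ is symmetric, because $(Q^{ij})$ commutes with $\nabla^2u$, and its trace is $\psi$. So its remaining entries are $S_{\alpha n}=S_{n\alpha}$ and $S_{nn}=\psi-\sum_\alpha S_{\alpha\alpha}$. Hence $|S|\leq C(\cF+\sqrt{\cF P})$, and
\begin{equation}\label{Lw}
L\Big(w-\sum_\alpha(\zeta^\alpha)^2\Big)\leq C\cF+C\sqrt{\cF P}-2P\leq C\cF.
\end{equation}

Now consider
$$\Phi=w-w(x_0)-\sum_\alpha(\zeta^\alpha)^2+A_1\rho^2+A_2v.$$
Choose $A_1$ so large that $\Phi\geq0$ on $\partial M_\delta$ for every $A_2\geq0$. By \eqref{Lv} and \eqref{Lw}, we can then choose $A_2$ so that $L\Phi<0$ in $M_\delta$. The maximum principle gives $\Phi\geq0=\Phi(x_0)$. Therefore $\nabla_nw(x_0)\geq-A_2\nabla_nv(x_0)\geq-C$.
\end{proof}

\begin{theorem}\label{C2-1}
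We have $\sup_{\partial M}|\nabla^2u|\leq C$.
\end{theorem}

\begin{proof}
Let $\nabla'$ and $\Delta'$ be the connection and the Laplacian of $\partial M$, and let $B_{\alpha\beta}=\langle\nabla_\alpha e_\beta,e_n\rangle$. The boundary condition gives
\begin{equation}\label{tangential}
u_{\alpha\beta}=\nabla'_{\alpha\beta}\varphi-B_{\alpha\beta}u_n\quad\text{on }\partial M,
\end{equation}
so $|u_{\alpha\beta}|\leq C$. Lemma \ref{barrier} with $w=\pm e_\alpha(u-\varphi)$ gives $|u_{\alpha n}|\leq C$. Since $\Delta u>0$, it remains to bound $t=u_{nn}$ from above at boundary points where $t\geq1$.

At such a point $U=t\diag(\tau,\dots,\tau,\tau-1)+O(1)$, and the equation gives
\begin{equation}\label{poly}
\sigma_k(\lambda[U])=\psi^{k-l}\sigma_l(\lambda[U])\leq Ct^{k-2}.
\end{equation}
The left side equals $\sigma_k(\tau,\dots,\tau,\tau-1)t^k+O(t^{k-1})$. This bounds $t$ unless $\tau=1$ and $k=n$, which we now assume. The left side is then $\det U=U_{nn}t^{n-1}+O(t^{n-2})$, so \eqref{poly} gives $U_{nn}t\leq C$. It is thus enough to prove that $U_{nn}\geq c$ on $\partial M$.

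With $H=\sum_\alpha B_{\alpha\alpha}$, formula \eqref{tangential} shows that
$$U_{nn}=\sum_\alpha u_{\alpha\alpha}=\Delta'\varphi-Hu_n\quad\text{on }\partial M.$$
The same formula holds for $\ul u$ and $\ul U=T(\nabla^2\ul u)$, and $\ul U_{nn}\geq2\theta$ by \eqref{theta}. Let $x_1$ minimize $U_{nn}$ on $\partial M$. We may assume $U_{nn}(x_1)\leq\theta$. At $x_1$ we then have
$$H(u-\ul u)_n=\ul U_{nn}-U_{nn}\geq\theta,\qquad0\leq(u-\ul u)_n\leq C,$$
so $H(x_1)\geq c$. Lemma \ref{barrier}, applied at $x_1$ to $w=\Delta'\varphi-Hu_n$, gives $Hu_{nn}\leq C$ there. Hence $0<U(x_1)\leq CI$. Since $\det U\geq c\psi^n$ by Proposition \ref{standard}(1), it follows that $U(x_1)\geq cI$. In particular $U_{nn}(x_1)\geq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
Combine Theorems \ref{C2-0} and \ref{C2-1}.
\end{proof}

For existence we use the Evans-Krylov theorem up to the boundary; see \cite{CKNS} and \cite[Section 17.8]{GT}. Suppose that a smooth function solves a Dirichlet problem with smooth data for an equation that is concave in the second derivatives. Suppose also that it is bounded in $C^2(\ol M)$, and that its Hessian stays in a compact convex set on which the equation is elliptic. Then, for some $\alpha\in(0,1)$, its $C^{2,\alpha}(\ol M)$ norm is bounded in terms of the data, the $C^2$ bound and this set.

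\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness follows from Lemma \ref{C0}, since every solution is a subsolution.

Choose $u_0\in C^\infty(\ol M)$ so close to $\ul u/2$ in $C^2$ that $\nabla^2u_0\in\cC$ and $\psi_0:=Q(\nabla^2u_0)\leq Q(\nabla^2\ul u)$ on $\ol M$. Define
$$(\psi_t,\ul u_t)=
\begin{cases}
\big(\psi_0,\ (1-t)u_0+t\ul u\big),&0\leq t\leq1,\\
\big((2-t)\psi_0+(t-1)\psi,\ \ul u\big),&1\leq t\leq2,
\end{cases}$$
and consider the problems
$$Q(\nabla^2u)=\psi_t(x,u,\nabla u)\ \text{ in }M,\qquad u=\ul u_t\ \text{ on }\partial M.$$
Their boundary values are smooth. By the concavity of $Q$ and the choice of $\psi_0$, each $\ul u_t$ is an admissible subsolution. The hypotheses of Theorem \ref{main} thus hold uniformly in $t$.

Consider the set of $t\in[0,2]$ for which there is an admissible solution in $C^\infty(\ol M)$. It contains $0$, with solution $u_0$. It is open by the implicit function theorem and Schauder theory, because $\partial_z\psi_t\geq0$ makes the linearized Dirichlet problem invertible. By Theorems \ref{C1} and \ref{main-1}, the solutions are uniformly bounded in $C^2(\ol M)$, and their Hessians lie in a fixed compact convex set \eqref{compact}. The Evans-Krylov theorem and Schauder theory then bound all their derivatives, so the set is also closed. It therefore contains $t=2$, which is problem \eqref{Eq}.
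\end{proof}

\section{The growth condition}

\begin{proof}[Proof of Proposition \ref{example}]
Let $\gamma=(m-2)/(m-1)\in(0,1)$.

\textbf{Step 1.} We construct a smooth admissible function $w$ on $\mathbb R^n\setminus\{0\}$ that is positively homogeneous of degree $\gamma$, takes both signs, and has no critical points.

For $n=3$ take $w=|x|^{\gamma-1}(|x|+2x_1)$. When $\gamma=1$ we have $T(\nabla^2w)>0$ and $\nabla w\neq0$ on the unit sphere. Both properties persist for $\gamma$ near $1$, that is, for large $m$.

For $n\geq4$ choose a smooth function $\beta$ on $[0,\infty)$ with $\beta'>0$ on $(0,\infty)$, $\beta=t^2$ near $0$, $\beta=\gamma t^\gamma$ for $t\geq1$, and $\int_0^1\beta(t)\,dt/t>1$. The last condition is met by keeping $\beta>\gamma/2$ down to a very small $t$. Then $G(t)=1+\int_1^t\beta(s)\,ds/s$ satisfies
$$G(0)<0,\qquad G=t^\gamma\text{ for }t\geq1,\qquad G'/t>0,\qquad G''+G'/t>0.$$
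For $(s,y)\in\mathbb R\times\mathbb R^{n-1}$ let $W(s,y)=|s|^\gamma G(|y|/|s|)$, which equals $|y|^\gamma$ when $|y|\geq|s|$. Away from the origin, $W$ is smooth, takes both signs and has no critical points. The eigenvalues of $\diag(0,\nabla_y^2W)$ are a positive multiple of $(0,G'',G'/t,\dots,G'/t)$ for some $t$. Any $n-1$ of them have positive sum, as $n\geq4$, so this matrix lies in $\cC$. By homogeneity and the compactness of the unit sphere in the variables $(s,y)$, the function $w(x_1,y)=W(\varepsilon x_1,y)$ is admissible for small $\varepsilon>0$.

\textbf{Step 2.} We define the data. Set $w(0)=0$, and multiply $w$ by a positive constant so that $|\nabla w|\geq|x|^{\gamma-1}$. Let $\chi=\chi_0(|x|^{1-\gamma}|p|)$, where $\chi_0$ is smooth with values in $[0,1]$, vanishes on $[0,\frac12]$, and equals $1$ on $[1,\infty)$. Put
$$\psi(x,z,p)=e^z\big(1-\chi+\chi e^{-w(x)}Q(\nabla^2w(x))\big),\qquad\varphi=w|_{\partial M}.$$
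Since $\chi$ vanishes near $\{x=0\}$, the function $\psi$ is smooth, and $\psi_z=\psi>0$. Where $\chi\neq0$ we have $Q(\nabla^2w)\leq C|x|^{\gamma-2}\leq C|p|^m$. Thus $\psi\leq Ce^z(1+|p|^m)$ everywhere, and $\psi\leq Ce^z$ for $|x|\geq\frac12$.

Extend $\varphi$ smoothly to $\ol M$ and let $\ul u=\varphi+\Lambda(|x|^2-1)$. For large $\Lambda$, it is admissible and $Q(\nabla^2\ul u)\geq\Lambda Q(I)$. Meanwhile $\psi(x,\ul u,\nabla\ul u)$ is at most $C$ for $|x|\geq\frac12$, and at most $Ce^{-3\Lambda/4}\Lambda^m$ for $|x|\leq\frac12$. So $\ul u$ is a subsolution when $\Lambda$ is large.

\textbf{Step 3.} Suppose that $u\in C^2(M)\cap C^0(\ol M)$ is an admissible solution. Since $w$ takes both signs and $\gamma<1$, the function $u-w$ has no local extremum at $0$. At a positive maximum $x\in M\setminus\{0\}$ we would have $\nabla u=\nabla w$, hence $\chi=1$, and $\nabla^2u\leq\nabla^2w$. This gives
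$$Q(\nabla^2w)\geq Q(\nabla^2u)=e^{u-w}Q(\nabla^2w),$$
which is impossible. A negative minimum is excluded in the same way. As $u=w$ on $\partial M$, we conclude that $u\equiv w$. But $w$ is not differentiable at $0$.
\end{proof}

\end{document}
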